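\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cA}{\mathbf A}
\newcommand{\cB}{\mathbf B}
\newcommand{\cC}{\mathbf C}
\newcommand{\cG}{\mathbf G}
\newcommand{\cH}{\mathbf H}
\newcommand{\cK}{\mathbf K}
\newcommand{\cS}{\mathbf S}
\newcommand{\cT}{\mathbf T}
\newcommand{\kp}{\mathcal P}
\newcommand{\ii}{\sqrt{-1}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
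\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Stability conditions in homological dimension two]{Non-contractible spaces of stability conditions\\ in homological dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Bridgeland showed in \cite{Br07} that the numerical stability conditions on a numerically finite triangulated category $\cT$ form a finite dimensional complex manifold $\Stab(\cT)$. He later asked whether spaces of stability conditions are always contractible \cite[Remark 3.4]{Br09}.

Much of the evidence for a positive answer comes from homological dimension at most two. Smooth projective curves were treated by Bridgeland, Macr\`i and Okada \cite{Br07,Ma,Ok}. The distinguished component is contractible for K3 surfaces of Picard rank one, by Bayer and Bridgeland \cite{BB}, and for $\PP^2$, by Li \cite{Li}. Dutta and Vilches proved contractibility for several classes of fibred surfaces \cite{DV}, and Fan, Lee and Li have announced it for the distinguished components of K3 categories \cite{FLL}. Qiu proposed to prove such statements by flowing towards stability conditions of small global dimension \cite{Qi}. For $\PP^2$ this was done in \cite{FLLQ}, by a contraction onto the locus of global dimension two.

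In general the answer is now known to be negative. Chen, Huang, Qiu and Yu obtained non-aspherical components from quadratic differentials in genus one \cite{CHQY}. Nordskova found threefolds with disconnected stability manifold \cite{No}, and non-contractible components occur on smooth projective varieties of every dimension at least three \cite{Arr}. To our knowledge, none of these constructions applies to a category of homological dimension at most two. This leaves the question of whether such a bound on the dimension forces contractibility, at least for the component in which the bound is attained.

We show that it does not. Our main result (Theorem \ref{thm:main}) is the following.

\smallskip
\emph{Over any field there is an abelian category $\cA$ of finite length and global dimension two, with nine simple objects and finite dimensional Ext groups, such that the component of $\Stab(D^b(\cA))$ containing the stability conditions with $\kp(0)=\cA$ is neither contractible nor aspherical.}
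\smallskip

The category $\cA$ consists of the nilpotent representations of an explicit quiver with quadratic monomial relations. We also find a triangulated category with a semisimple heart of homological dimension two whose stability manifold has $\pi_6\neq0$ (Theorem \ref{thm:six}). The proofs use that the stability conditions are numerical and that the Euler form has a kernel. They do not decide the case of smooth projective surfaces, nor that of finite dimensional algebras of global dimension two.

The idea is to find a heart $\cB$ containing a non-zero numerically trivial object. Such a heart carries no numerical stability function. We arrange that a whole sphere of tilts of $\cB$ does, and this sphere of stability conditions surrounds the missing heart. It is an analogue of the spheres found by Hattori \cite{Ha} and Yoshinaga \cite{Yo} in complements of hyperplane arrangements; Yoshinaga's criterion is also used in \cite{CHQY}. In our case no arrangement describes the component, and we do not need any description of it. The sphere is built among the self-dual stability conditions, where an intersection number detects it, and Smith theory then gives information on the whole component.

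\medskip

The paper is organized in this way. Section \ref{sec:stab} recalls what we need about stability conditions and attaches a chart of the stability manifold to each heart of finite length. In Section \ref{sec:quivers} we introduce quivers with relations in which the second Ext groups can be prescribed, and we construct stability conditions on their derived categories. In Section \ref{sec:examples} we choose the numerical data and prove the two theorems. An appendix contains two facts from topology.


\section{Numerical stability conditions}\label{sec:stab}

Fix a field $k$. Let $\cT$ be a $k$-linear triangulated category such that $\bigoplus_p\Hom(E,F[p])$ is finite dimensional for all $E,F$, and such that $K(\cT)$ is free of finite rank. We write $\chi$ for the Euler form and $N(\cT)$ for the quotient of $K(\cT)$ by $\{v:\chi(v,-)=0\}$. In our examples the left and right kernels of $\chi$ agree. A \emph{heart} is the heart of a bounded $t$-structure, and $\langle-\rangle$ denotes extension closure.

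\begin{definition}
A \emph{numerical stability condition} $\sigma=(Z,\kp)$ on $\cT$ is given by a homomorphism $Z\colon N(\cT)\to\CC$ and a slicing $\kp$ in the sense of \cite[Definition 3.3]{Br07}, subject to two conditions. First, $Z(E)\in\RR_{>0}\,e^{\ii\pi\phi}$ for $0\ne E\in\kp(\phi)$. Second, for some norm on $N(\cT)_\RR$ we have $\|[E]\|\le|Z(E)|$ for all semistable $E$ (the \emph{support property}). The \emph{global dimension} of $\sigma$ \cite{IQ} is
\[
\gldim\sigma=\sup\{\phi_2-\phi_1:\Hom(\kp(\phi_1),\kp(\phi_2))\ne0\}.
\]
\end{definition}

The set $\Stab(\cT)$ of numerical stability conditions has a metrizable topology. In it, the largest and smallest phases $\phi^\pm(E)$ of an object $E\ne0$ vary continuously, uniformly in $E$.

\begin{theorem}[{\cite[Corollary 1.3]{Br07}, \cite[Theorem 1.2]{Ba}}]\label{thm:def}
The map $\Stab(\cT)\to\Hom(N(\cT),\CC)$, $(Z,\kp)\mapsto Z$, is a local homeomorphism.
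\end{theorem}

\begin{remark}\label{rmk:length}
A stability condition is determined by $Z$ and by the heart $\kp((-\frac12,\frac12])$. Conversely, let $\cC$ be a heart of finite length, and suppose that $Z(E)$ is non-zero, with argument in $(-\frac\pi2,\frac\pi2]$, for all $0\ne E\in\cC$. Then there is a slicing compatible with $Z$ such that $\kp((-\frac12,\frac12])=\cC$, by \cite[Propositions 2.4 and 5.3]{Br07}. We also use that a heart contained in the heart of a stability condition equals it \cite[Lemma 2.3]{Ma}.
\end{remark}

If $(\cG,\cK)$ is a torsion pair in a heart $\cB$, then $\cC=\langle\cK,\cG[-1]\rangle$ is a heart, and $(\cK,\cG[-1])$ is a torsion pair in $\cC$ \cite{HRS}. Every heart $\cC$ with $\cB\subseteq\langle\cC[1],\cC\rangle$ arises in this way, from $\cG=\cB\cap\cC[1]$ and $\cK=\cB\cap\cC$ \cite[Lemma 1.1.2]{Po}.

Suppose that $\cB$ has finite length and let $f\colon K(\cT)\to\RR$ be a homomorphism. As in \cite{BKT}, put
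\begin{align*}
\cG_f&=\{E\in\cB: f(E')<0\text{ for every non-zero quotient $E'$ of $E$}\},\\
\cK_f&=\{E\in\cB: f(E')\ge0\text{ for every subobject $E'$ of $E$}\}.
\end{align*}
This is a torsion pair: the torsion part of $E$ is the shortest subobject on which $f$ attains its minimum. Following King \cite{Ki}, we call $E\in\cB$ \emph{$f$-semistable} if $E\in\cK_f$ and $f(E)=0$. The $f$-semistable objects are closed under direct sums and summands.

\begin{lemma}\label{lem:chart}
Let $\cB$ be a heart of finite length, and set
\[
U(\cB)=\big\{(Z,\kp)\in\Stab(\cT):\ \cB\subseteq\kp([-\tfrac12+\eta,\tfrac32-\eta])\text{ for some }\eta>0\big\}.
\]
Then $U(\cB)$ is open, and $(Z,\kp)\mapsto Z$ is a homeomorphism from $U(\cB)$ onto its image.
\end{lemma}

\begin{proof}
Openness follows from the uniform continuity of $\phi^\pm$. By Theorem \ref{thm:def} it remains to prove injectivity. Let $(Z,\kp)\in U(\cB)$ and $f=\re Z$. The heart $\kp((-\frac12,\frac12])$ is the tilt of $\cB$ at the torsion pair
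\[
\cG=\cB\cap\kp((\tfrac12,\tfrac32)),\qquad\cK=\cB\cap\kp((-\tfrac12,\tfrac12]).
\]
The class $\cG$ is closed under quotients and $f$ is negative on its non-zero objects, so $\cG\subseteq\cG_f$. The class $\cK$ is closed under subobjects and $f\ge0$ on it, so $\cK\subseteq\cK_f$. Hence the two torsion pairs coincide, and $Z$ determines $\kp((-\frac12,\frac12])$.
\end{proof}

The lemma does not assume that $\cB$ is the heart of a numerical stability condition. In our examples it will not be.

\begin{remark}\label{rmk:dual}
Let $\DD$ be an exact contravariant autoequivalence of $\cT$, with $\DD^2\cong\mathrm{id}$, which preserves the kernel of $\chi$. It acts on $\Stab(\cT)$ by
\[
\DD(Z,\kp)=(\overline{Z\circ\DD},\,\kp'),\qquad\kp'(\phi)=\DD\,\kp(-\phi).
\]
This involution is $\RR$-linear in the charts of Theorem \ref{thm:def}, hence smooth. Its fixed points are called \emph{self-dual}; compare \cite{Yg} for quivers. At a self-dual point, $\re Z$ is invariant and $\im Z$ is anti-invariant under $\DD$.
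\end{remark}


\section{Quivers with a central vertex}\label{sec:quivers}

\subsection{Quivers and relations}

Let $I=\{1,\dots,n\}$ and $I'=\{1',\dots,n'\}$. We write $v\mapsto v'$ for the involution of $\{0\}\cup I\cup I'$ which exchanges $i$ with $i'$ and fixes $0$. Let $M,A,B$ be $n\times n$ matrices of non-negative integers, with $A$ and $B$ symmetric, and consider the matrix
\[
R=\begin{pmatrix}M&A\\B&M^t\end{pmatrix},
\]
indexed by $I\cup I'$. It satisfies $R_{uv}=R_{v'u'}$. Fix an integer $m\ge1$ which bounds all entries of $R$.

\begin{definition}\label{def:quiver}
The quiver $Q$ has vertices $\{0\}\cup I\cup I'$ and arrows
\[
\alpha_{v,r}\colon v\to0,\qquad\beta_{v,r}\colon0\to v\qquad(v\in I\cup I',\ 1\le r\le m).
\]
We denote by $\cA$ the category of finite dimensional nilpotent representations of $Q$ over $k$ which satisfy
\[
\beta_{v,r}\circ\alpha_{u,r}=0\qquad(u,v\in I\cup I',\ 1\le r\le R_{uv}).
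\]
\end{definition}

The simple objects of $\cA$ are the one dimensional representations $S_v$ at the vertices.

\begin{lemma}\label{lem:ext}
For $u,v\in I\cup I'$ we have
\[
\dim\Ext^1(S_v,S_0)=\dim\Ext^1(S_0,S_v)=m,\qquad\dim\Ext^2(S_u,S_v)=R_{uv}.
\]
All other groups $\Ext^p$, $p\ge1$, between simple objects of $\cA$ vanish. In particular $\cA$ has global dimension two if $R\ne0$.
\end{lemma}

\begin{proof}
We may compute in $\operatorname{Ind}\cA$ \cite[Theorem 15.3.1]{KS}, that is, among the representations which are unions of objects of $\cA$. Let $J_v$ be the representation whose basis at a vertex $u$ consists of the paths from $u$ to $v$ containing no relation. An arrow deletes itself from the start of a path, and kills the paths which do not start with it. Then $\Hom(E,J_v)=E_v^*$ for $E\in\operatorname{Ind}\cA$, so $J_v$ is injective.

Deleting the last arrow of a path gives complexes
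\[
0\to S_0\to J_0\to\bigoplus_{u\ne0}J_u^{\oplus m}\to0,\qquad
0\to S_v\to J_v\to J_0^{\oplus m}\to\bigoplus_{u\ne0}J_u^{\oplus R_{uv}}\to0\quad(v\ne0).
\]
They are exact for the following reasons. No relation ends with an arrow $\alpha_{u,r}$. A basis path ending at $0$ can be prolonged by $\beta_{v,r}$ unless its last arrow is some $\alpha_{u,r}$ with $r\le R_{uv}$. The maps between the injective terms vanish on the socles, and the lemma follows.
\end{proof}

Put $\cT=D^b(\cA)$, and let $\cS\subseteq\cT$ be the triangulated subcategory generated by the $S_v$ with $v\ne0$. The direct sums of these objects form a semisimple heart in $\cS$. We give $K(\cT)$ the $\ell^1$-norm in the basis $[S_v]$, and write $|E|$ for the total dimension of the cohomology of $E\in\cT$. Then $\|[E]\|\le|E|$, and Lemma \ref{lem:ext} gives
\begin{equation}\label{eq:hom}
\dim\Hom(E,F)\le m\,|E|\,|F|\qquad(E,F\in\cT).
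\end{equation}

For $E\in\cA$ set $(\DD E)_v=E_{v'}^*$, and let $\alpha_{v,r}$ and $\beta_{v,r}$ act by the transposes of $\beta_{v',r}$ and $\alpha_{v',r}$. Since $R_{uv}=R_{v'u'}$, this defines a duality $\DD$ on $\cA$, and hence on $\cT$, with $\DD S_v=S_{v'}$.

\subsection{A tilted heart}

Consider the direct sums of the objects $S_v$, $v\in I'$. They form the torsion-free class of a torsion pair in $\cA$. The torsion class consists of the $E$ such that $E_v$ is spanned by the images of the $\beta_{v,r}$ for every $v\in I'$. Let $\cB$ be the tilted heart. Its objects are the complexes $E$ with $H^{-1}(E)$ torsion-free, $H^0(E)$ torsion, and no other cohomology.

Let $d(E)$ be the coefficient of $[S_0]$ in $[E]$. For $E\in\cB$ it equals $\dim H^0(E)_0\ge0$. Therefore $\cH=\{E\in\cB:d(E)=0\}$ is a Serre subcategory of $\cB$, and it is a heart in $\cS$. Let $\Gamma$ be the quiver with vertices $I\cup I'$ and with $A_{ij}$ arrows from $i\in I$ to $j'\in I'$.

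\begin{lemma}\label{lem:heart}
The heart $\cB$ has finite length. The category $\cH$ is equivalent to the category of finite dimensional representations of $\Gamma$. The simple representations at $i$ and $j'$ correspond to $S_i$ and $S_{j'}[1]$.
\end{lemma}

\begin{proof}
Define $\ell\colon K(\cT)\to\ZZ$ by $\ell(S_i)=1$, $\ell(S_{j'})=-1$ and $\ell(S_0)=mn+1$. A torsion object $E$ has $\dim E_{j'}\le m\dim E_0$. Hence $\ell$ is positive on the non-zero objects of $\cB$, which proves the first claim.

An object of $\cH$ has cohomology $H^0=\bigoplus V_i\otimes S_i$ and $H^{-1}=\bigoplus V_{j'}\otimes S_{j'}$. It is determined by its class in
\[
\Ext^2(H^0,H^{-1})=\bigoplus_{i,j}\Hom(V_i,V_{j'})^{\oplus A_{ij}},
\]
that is, by a representation of $\Gamma$. This defines a functor, which is full and essentially surjective by the axioms of a triangulated category. It is faithful because $\Ext^1(S_i,S_{j'})=0$.
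\end{proof}

From now on we assume that \emph{$\Gamma$ is a disjoint union of Dynkin quivers}. Then $\cH$ has finitely many indecomposable objects, up to isomorphism.

\begin{lemma}\label{lem:bound}
There is a constant $C\ge1$ such that $\|[E]\|\le C\,d(E)$ for every indecomposable object $E$ of $\cB$ which is not in $\cH$.
\end{lemma}

\begin{proof}
Choose a minimal subobject $E_1\subseteq E$ with $E/E_1\in\cH$. Then $d(E_1)=d(E)$ and $\Hom(E_1,\cH)=0$. In particular $H^0(E_1)$ has no quotient $S_v$ with $v\ne0$. Its space at such a vertex is thus spanned by the images of the $\beta_{v,r}$, and
\[
|H^0(E_1)|\le(2mn+1)\,d(E).
\]
Since $\Hom(E_1,S_{j'}[1])=0$, the connecting map $\Hom(H^{-1}(E_1),S_{j'})\to\Ext^2(H^0(E_1),S_{j'})$ is injective. By \eqref{eq:hom}, $|H^{-1}(E_1)|\le mn\,|H^0(E_1)|$. So $|E_1|$ is at most a constant multiple of $d(E)$.

Write $E/E_1=\bigoplus L^{\oplus a_L}$, where $L$ runs through the indecomposable objects of $\cH$. Suppose that $a_L>\dim\Ext^1(L,E_1)$. Then the class of the extension vanishes on some direct summand $L$ of $L^{\oplus a_L}$, and $L$ is a direct summand of $E$. This is excluded by the hypothesis. Hence $a_L\le m\,|L|\,|E_1|$ for each of the finitely many $L$, and the bound follows.
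\end{proof}

\subsection{Stability conditions around the tilted heart}

\begin{definition}
A pair $(f,g)$ of homomorphisms from $K(\cS)$, or from $K(\cT)$, to $\RR$ is \emph{admissible} if $g(L)>0$ for every indecomposable $f$-semistable object $L$ of $\cH$.
\end{definition}

\begin{proposition}\label{pro:construct}
Let $(f,g)$ be admissible and put $Z=f+\ii g$.

\emph{(i)} If $Z$ is defined on $N(\cS)$, it is the central charge of a unique point of $U(\cH)\subseteq\Stab(\cS)$.

\emph{(ii)} Suppose that $Z$ is defined on $N(\cT)$, that $|f(S_v)|\le1$ for $v\ne0$, and that $f(S_0)=C+1$. Then $Z$ is the central charge of a unique point of $U(\cB)\subseteq\Stab(\cT)$.

In both cases the point depends continuously on $(f,g)$.
\end{proposition}

\begin{proof}
Uniqueness and continuity follow from Lemma \ref{lem:chart}. We prove existence in case (ii). The proof of (i) is the same with $\cH$ in place of $\cB$.

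Let $E\in\cB$ be indecomposable and not in $\cH$. By Lemma \ref{lem:bound},
\begin{equation}\label{eq:heavy}
f(E)\ge(C+1)\,d(E)-\|[E]\|\ge d(E)\ge\|[E]\|/C>0.
\end{equation}
As $\cG_f$ is closed under direct summands, it follows that $\cG_f\subseteq\cH$.

Consider the heart $\cC=\langle\cK_f,\cG_f[-1]\rangle$, and let $E$ be an indecomposable object of $\cK_f$ or of $\cG_f[-1]$. With finitely many exceptions, $E$ satisfies \eqref{eq:heavy}. Each exception has either $f(E)>0$, or $f(E)=0$ and $g(E)>0$; the second alternative is where admissibility is used. Hence there are $\varepsilon,c>0$ such that, for all these $E$,
\begin{equation}\label{eq:cone}
f(E)\ge0,\qquad f(E)+\varepsilon g(E)\ge c\max\{1,\|[E]\|\}.
\end{equation}
Every non-zero object of $\cC$ is an iterated extension of such objects, so it satisfies \eqref{eq:cone} too.

Consequently $\cC$ has finite length. Moreover $Z$ sends its non-zero objects to non-zero numbers of phase in $[-\frac12+\eta,\frac12]$, for some $\eta>0$. Remark \ref{rmk:length} gives a slicing $\kp$ with $\cC=\kp([-\frac12+\eta,\frac12])$, and \eqref{eq:cone} gives the support property.

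It remains to bound the phases of $\cG_f$ from above. The class $\cG_f[-1]$ is closed under subobjects in $\cC$, and $f$ is positive on its non-zero objects. They therefore have $\phi^+<\frac12$. Only finitely many of them are indecomposable, so after decreasing $\eta$ we get $\cG_f\subseteq\kp((\frac12,\frac32-\eta])$. Since $\cB=\langle\cG_f,\cK_f\rangle$, the stability condition lies in $U(\cB)$.
\end{proof}

\begin{remark}\label{rmk:select}
For a fixed object, $f$-semistability is a closed condition on $f$. As $\cH$ has finitely many indecomposable objects, admissibility is an open condition on $(f,g)$. It is also convex in $g$.

Let $\Sph$ be a compact set of homomorphisms $f$ and let $G$ be a vector space of homomorphisms $g$. Assume that every $f\in\Sph$ forms an admissible pair with some $g\in G$. Let $g_0\colon\Sph\to G$ be continuous, with $(f,g_0(f))$ admissible for all $f$ in a closed subset $\Sph_+$. Then there is a continuous map $g\colon\Sph\to G$ which equals $g_0$ on $\Sph_+$ and for which $(f,g(f))$ is always admissible. To see this, use $g_0$ near $\Sph_+$, use constant maps on small open sets disjoint from $\Sph_+$, and glue by a partition of unity.
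\end{remark}


\section{Examples}\label{sec:examples}

We now fix $R$. We first check two numerical properties of our choice. We then treat $\cS$, where the sphere can be detected directly, and finally $\cT$.

\subsection{The numerical data}

Take $n=4$, $m=20$ and
\[
M=\begin{pmatrix}2&0&0&0\\2&0&0&0\\2&0&0&0\\1&0&0&0\end{pmatrix},\qquad
A=\begin{pmatrix}0&1&0&0\\1&0&1&0\\0&1&0&1\\0&0&1&0\end{pmatrix},\qquad
B=\begin{pmatrix}20&0&0&0\\0&0&0&1\\0&0&1&0\\0&1&0&0\end{pmatrix}.
\]
The quiver $\Gamma$ is the union of two quivers of type $A_4$, opposite to each other:
\[
1\to2'\leftarrow3\to4',\qquad\qquad1'\leftarrow2\to3'\leftarrow4.
\]
The column vector $x=(1,3,4,3)^t$ satisfies
\begin{equation}\label{eq:x}
x+Mx=Ax=(3,5,6,4)^t,\qquad x+M^tx=Bx=(20,3,4,3)^t.
\end{equation}
Set
\[
\delta=\sum_v\delta_v[S_v]=\sum_{i=1}^4x_i\big([S_i]-[S_{i'}]\big).
\]
This is the class of a representation of $\Gamma$ with dimension vector $x$ on both components. Notice that $\sum\delta_v=0$, $\sum|\delta_v|=22$ and $\DD\delta=-\delta$.

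\begin{lemma}\label{lem:kernel}
On $K(\cT)$ and on $K(\cS)$, the left and right kernels of $\chi$ are equal to $\ZZ\delta$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ext} the matrix of $\chi$ on $K(\cS)$ is $1+R$. Moreover $\chi(S_v,S_0)=\chi(S_0,S_v)=-20$ for $v\ne0$, and $\chi(S_0,S_0)=1$. By \eqref{eq:x} and $\sum\delta_v=0$, the primitive class $\delta$ lies in all four kernels. The left and right kernels have the same rank, so it is enough to compute the right ones.

Let $t[S_0]+\sum p_i[S_i]+\sum q_i[S_{i'}]$ be in the right kernel, with $t=0$ in the case of $\cS$. Subtracting a multiple of $\delta$, we may assume $p_1=0$. Put $s=20t$. Pairing with $S_1,S_{2'},S_4,S_{3'},S_3,S_{4'},S_2$, in this order, shows that each of
\[
q_2,\quad p_4+q_2,\quad p_4+q_3,\quad p_3+q_3,\quad p_3+q_2+q_4,\quad p_2+q_4,\quad p_2+q_1+q_3
\]
equals $s$. Hence $p=(0,s,0,0)$ and $q=(-s,s,s,0)$. This settles the case of $\cS$. For $\cT$, pairing with $S_0$ gives $t=40s=800t$, so $t=0$ as well.
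\end{proof}

Thus $\cH$ contains non-zero numerically trivial objects, and neither $\cH$ nor $\cB$ is the heart of a numerical stability condition. The next lemma shows that every non-zero weight destabilizes all of these objects in $\cH$.

\begin{lemma}\label{lem:isolated}
Let $f\colon K(\cS)\to\RR$ be non-zero. Then there is $g\colon K(\cS)\to\RR$ such that $g(\delta)=0$ and $(f,g)$ is admissible. If $f\circ\DD=f$, we can also achieve $g\circ\DD=-g$.
\end{lemma}

\begin{proof}
Suppose that no $g$ exists. Apply Gordan's theorem of the alternative to the classes in $N(\cS)$ of the indecomposable $f$-semistable objects. It shows that a non-trivial combination of these classes, with non-negative integer coefficients, vanishes. So there is an $f$-semistable representation $V$ of $\Gamma$ of class $a\delta$, with $a\ge1$. Its restrictions to the two components of $\Gamma$ are $f$-semistable.

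On the first component the spaces $V_1,V_{2'},V_3,V_{4'}$ have dimensions $a,3a,4a,3a$. We claim that there are subrepresentations with dimension vectors
\begin{equation}\label{eq:four}
(0,1,1,0),\qquad(0,0,1,1),\qquad(0,1,1,1),\qquad(1,1,1,1).
\end{equation}
For the first, take a line in the kernel of $V_3\to V_{4'}$ and a line in $V_{2'}$ containing its image. For the second, exchange the roles of $2'$ and $4'$. For the third, add to the second any line in $V_{2'}$. For the fourth, add to the second a line in $V_1$ and a line in $V_{2'}$ containing its image.

By semistability, $f$ is non-negative on the four vectors \eqref{eq:four} and vanishes on their sum, which is $x$. So it vanishes on each of them. They form a basis of $\ZZ^4$, hence $f$ is zero on the first component. The second component is the opposite quiver. There the vectors \eqref{eq:four} are dimension vectors of quotients, $f$ is non-positive on them, and we conclude in the same way. Therefore $f=0$, a contradiction.

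Now let $f\circ\DD=f$. The functor $E\mapsto\DD(E)[1]$ is a duality of $\cH$ which changes the sign of $f$, so it preserves $f$-semistability. We may then replace $g$ by $g-g\circ\DD$.
\end{proof}

When $f$ is non-negative on the $S_v$ there is an explicit choice of $g$. Let $\epsilon_v=1$ for $v\in I$ and $\epsilon_v=-1$ for $v\in I'$. Define $g_0(f)\colon K(\cS)\to\RR$ by
\begin{equation}\label{eq:gzero}
g_0(f)(S_v)=\epsilon_v\big(\mu(f)-f(S_v)\big),\qquad\mu(f)=\frac1{22}\sum_{v\ne0}|\delta_v|\,f(S_v).
\end{equation}
It is linear in $f$ and vanishes on $\delta$. If $f$ is invariant under $\DD$, then $g_0(f)$ is anti-invariant.

\begin{lemma}\label{lem:orthant}
If $f\colon K(\cS)\to\RR$ is non-zero and $f(S_v)\ge0$ for all $v\ne0$, then $(f,g_0(f))$ is admissible.
\end{lemma}

\begin{proof}
Let $L\in\cH$ be non-zero and $f$-semistable. The vertices $j'$ are sinks of $\Gamma$, so a composition factor $S_{j'}[1]$ of $L$ is a subobject. This forces $f(S_{j'})=0$. Then $f(L)=0$ forces $f(S_i)=0$ for each composition factor $S_i$. Hence $g_0(f)$ takes the value $\mu(f)>0$ on every composition factor of $L$.
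\end{proof}

We call $f$ \emph{constant} if $f(S_v)$ is independent of $v\ne0$.

\subsection{\mbox{\boldmath$\Stab(\cS)$}}

\begin{theorem}\label{thm:six}
There is $\sigma_0\in\Stab(\cS)$ with $\gldim\sigma_0=2$ and $\pi_6(\Stab(\cS),\sigma_0)\ne0$.
\end{theorem}

\begin{proof}
The space $G=\Hom(N(\cS),\RR)$ has dimension $7$. Let $\Sph\cong S^6$ be its unit sphere for the norm $(\sum f(S_v)^2)^{1/2}$, and let $\Sph_+$ be the subset where all $f(S_v)\ge0$. By Lemmas \ref{lem:isolated} and \ref{lem:orthant} and Remark \ref{rmk:select}, there is a continuous $g\colon\Sph\to G$, equal to $g_0$ on $\Sph_+$, with all pairs $(f,g(f))$ admissible. Proposition \ref{pro:construct}(i) gives a continuous map
\[
s\colon\Sph\to U(\cH),
\]
where $s(f)$ has central charge $f+\ii g(f)$.

Let $f_0$ be the constant element of $\Sph_+$. Let $\sigma_0$ be the stability condition with central charge $f_0$ in which all $S_v$ have phase $0$. It has global dimension two by Lemma \ref{lem:ext}. It lies in $U(\cH)$ and $g_0(f_0)=0$, so $\sigma_0=s(f_0)$.

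We apply Lemma \ref{lem:intersection}. Let $Y\subseteq\Stab(\cS)$ be the closed subset where all $S_v$ are semistable of the same phase. Let $V\supseteq Y$ be the open subset where all $S_v$ lie in $\kp((\phi-\frac14,\phi+\frac14))$ for some $\phi$. On $V$ the $S_v$ are the simple objects of $\kp((\phi-\frac12,\phi+\frac12])$, by Remark \ref{rmk:length}, and so they are stable. Therefore $Y$ is the zero set of
\[
\nu\colon V\to\{\lambda\in G:\lambda(S_1)=0\}\cong\RR^6,\qquad\nu(Z,\kp)=\im\big(Z/Z(S_1)\big).
\]

Suppose that $s(f)\in Y$, with common phase $\phi$. The objects $S_i$ and $S_{j'}[1]$ belong to $\cH\subseteq\kp((-\frac12,\frac32))$, so $|\phi|<\frac12$. Hence $f\in\Sph_+$ and $g_0(f)=tf$ for some $t\in\RR$. By \eqref{eq:gzero} this means that $(1+\epsilon_vt)f(S_v)=\mu(f)>0$ for all $v$. So $f(S_v)$ is constant on $I$ and constant on $I'$. The two values agree because $f(\delta)=0$. Thus $s^{-1}(Y)=\{f_0\}$.

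Up to a positive factor, the differential of $\nu\circ s$ at $f_0$ sends a tangent vector $\xi\in G$ to the homomorphism $S_v\mapsto g_0(\xi)(S_v)-g_0(\xi)(S_1)$. If this is zero, then $\xi(S_v)=\mu(\xi)-\epsilon_vt$ for some $t$. Now $0=\xi(\delta)=-22t$, so $\xi$ is constant. A constant $\xi$ is proportional to $f_0$, and is tangent to $\Sph$ only if it is zero. Hence $\nu\circ s$ is a local homeomorphism at $f_0$.

By Lemma \ref{lem:intersection}, $s$ is non-zero on $H_6(-;\ZZ/2)$. In particular it is not null-homotopic.
\end{proof}

\subsection{\mbox{\boldmath$\Stab(D^b(\cA))$}}

The category $\cS$ is not the derived category of its semisimple heart. In $\cT=D^b(\cA)$ the vertex $0$ adds a direction in which the sphere of Theorem \ref{thm:six} might be contracted. The duality removes this freedom: in a self-dual stability condition, $Z(S_0)$ is real.

The numerical stability conditions with $\kp(0)=\cA$ correspond to the homomorphisms $Z\colon N(\cT)\to\RR$ which are positive on all nine simple objects. They form a convex set, which is non-empty because $\sum\delta_v=0$. They all lie in $U(\cB)$, since for them $\cB\subseteq\kp([0,1])$, and they have global dimension two. Let $\Sigma$ be the connected component of $\Stab(\cT)$ containing them. It is a complex manifold of dimension $8$.

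\begin{theorem}\label{thm:main}
The abelian category $\cA$ has global dimension two. Both $\Sigma$ and its universal cover have non-zero homology with coefficients in $\ZZ/2$ in some degree at least $3$. In particular $\Sigma$ is not contractible, and $\pi_p(\Sigma)\ne0$ for some $p\ge2$.
\end{theorem}

\begin{proof}
The first statement is Lemma \ref{lem:ext}. Since $\DD\delta=-\delta$, Remark \ref{rmk:dual} gives an involution $\DD$ of $\Stab(\cT)$. It preserves the condition $\kp(0)=\cA$, hence it preserves $\Sigma$. Let $F\subseteq\Sigma$ be its fixed locus.

\smallskip
\emph{Step 1: a sphere in $F$.} Let $\Sph\cong S^3$ be the set of $f\colon K(\cT)\to\RR$ with
\[
f\circ\DD=f,\qquad f(S_0)=C+1,\qquad\sum_{i=1}^4f(S_i)^2=1,
\]
where $C$ is the constant of Lemma \ref{lem:bound}. Such an $f$ vanishes on $\delta$. Let $\Sph_+$ be the subset where all $f(S_i)\ge0$, and let $f_0$ be its constant element. Put
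\[
G=\{g\colon N(\cT)\to\RR\ :\ g\circ\DD=-g\}\cong\RR^3.
\]
We extend homomorphisms $g$ from $K(\cS)$ to $K(\cT)$ by $g(S_0)=0$. By Lemmas \ref{lem:isolated} and \ref{lem:orthant} and Remark \ref{rmk:select}, there is a continuous $g\colon\Sph\to G$, equal to $g_0$ on $\Sph_+$, with all pairs $(f,g(f))$ admissible. Proposition \ref{pro:construct}(ii) gives a continuous map $s\colon\Sph\to U(\cB)$, where $s(f)$ has central charge $f+\ii g(f)$.

We have $g_0(f_0)=0$. By Lemma \ref{lem:chart}, $s(f_0)$ is the stability condition with central charge $f_0$ and $\kp(0)=\cA$, which is self-dual. The maps $s$ and $\DD\circ s$ have the same central charges and agree at $f_0$. The set where they agree is closed, and it is open by Theorem \ref{thm:def}. Hence $s(\Sph)\subseteq F$.

\smallskip
\emph{Step 2: the sphere is non-zero in $H_3(F;\ZZ/2)$.} Let $Y\subseteq F$ be the subset where $\kp(0)=\cA$. Equivalently, all nine simple objects are semistable of phase $0$, so $Y$ is closed. Consider the open neighbourhood
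\[
V=\{(Z,\kp)\in F\cap U(\cB):\ \re Z(S_v)>0\text{ for all }v\}
\]
of $Y$ in $F$, and the map $\nu=\im Z\colon V\to G$. By Lemma \ref{lem:chart}, $\nu^{-1}(0)=Y$.

If $s(f)\in Y$, then $f\in\Sph_+$ and $g_0(f)=0$, so $f=f_0$. Near $f_0$ the map $\nu\circ s$ equals $g_0$. In the coordinates $f(S_1),\dots,f(S_4)$ this is a linear map $\RR^4\to G$ whose kernel is the line through $f_0$. Its restriction to $\Sph$ is therefore a local homeomorphism at $f_0$. Lemma \ref{lem:intersection} gives $s_*[\Sph]\ne0$ in $H_3(F;\ZZ/2)$.

\smallskip
\emph{Step 3: from $F$ to $\Sigma$.} By Step 2 and Theorem \ref{thm:smith}, $H_p(\Sigma;\ZZ/2)\ne0$ for some $p\ge3$.

Let $\widetilde\Sigma\to\Sigma$ be the universal cover, and choose a point $\tilde\sigma$ over $s(f_0)$. The lift of $\DD$ which fixes $\tilde\sigma$ is a smooth involution of $\widetilde\Sigma$. Its fixed locus $\widetilde F$ maps to $F$. Since $\Sph$ is simply connected, $s$ has a lift $\tilde s$ with $\tilde s(f_0)=\tilde\sigma$. By uniqueness of lifts, $\tilde s$ takes values in $\widetilde F$. The class $\tilde s_*[\Sph]\in H_3(\widetilde F;\ZZ/2)$ maps to $s_*[\Sph]$, so it is non-zero. Theorem \ref{thm:smith} now gives $H_p(\widetilde\Sigma;\ZZ/2)\ne0$ for some $p\ge3$. The statement on homotopy groups follows from the Hurewicz theorem.
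\end{proof}

\begin{remark}
Theorem \ref{thm:main} does not conflict with the results on K3 categories in \cite{BB,FLL}. Since $\Gamma$ is Dynkin, $\cH$ contains an object $E$ of class $\delta$ with $\Ext^1(E,E)=0$. As $\chi(E,E)=0$, it must have $\Ext^3(E,E)\ne0$. In a $2$-Calabi--Yau category, Serre duality excludes this in every heart. In our example the bound on the global dimension holds for $\cA$, but it is lost after the tilt to $\cB$.
\end{remark}


\appendix

\section{Two facts from topology}

All homology groups have coefficients in $\ZZ/2$.

\begin{lemma}\label{lem:intersection}
Let $Y$ be a closed subset of a space $F$, let $V\supseteq Y$ be open, and let $\nu\colon V\to\RR^p$ be continuous, with $p\ge1$ and $\nu^{-1}(0)=Y$. Let $s\colon S^p\to F$ be a continuous map such that $s^{-1}(Y)$ is a single point, at which $\nu\circ s$ is a local homeomorphism. Then $s_*[S^p]\ne0$ in $H_p(F)$.
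\end{lemma}

\begin{proof}
Excision gives a homomorphism
\[
H_p(F)\to H_p(F,F\setminus Y)\cong H_p(V,V\setminus Y)\xrightarrow{\ \nu_*\ }H_p(\RR^p,\RR^p\setminus0)=\ZZ/2.
\]
It sends $s_*[S^p]$ to the local degree of $\nu\circ s$, which is $1$.
\end{proof}

The second fact is the Smith--Floyd inequality; see \cite{Fl} and \cite[Chapter III, \S\S4 and 7]{Bre}.

\begin{theorem}\label{thm:smith}
Let $X$ be a connected metrizable smooth manifold of finite dimension with a smooth involution, and let $F$ be the fixed locus. Then, for every $p\ge0$,
\[
\sum_{q\ge p}\dim H_q(F)\le\sum_{q\ge p}\dim H_q(X).
\]
\end{theorem}


\end{document}
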